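\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\RR}{\mathcal R^{+}}

\begin{document}
\title{Intersection local times under Markov loop measures:\\
necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a transient Markov process in duality, with a potential density $u$ that need not be symmetric, and let $\nu$ be a finite Revuz measure. We show that the renormalized $n$-fold self-intersection local times $L_n(g\nu)$, $g$ bounded, exist in $L^2$ of the loop measure if and only if $\iint (u(x,y)u(y,x))^n\,d\nu\,d\nu<\infty$. For even $p$ they lie in $L^p$ if and only if the integrals of $u^n$ around cycles of length at most $p$ are finite, and their joint moments are then given by an exact formula. Le Jan, Marcus and Rosen obtained sufficient conditions for L\'evy processes in dimensions one and two, under a sector condition and a regular variation hypothesis. None of these restrictions is needed here.
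\end{abstract}

\section{Introduction}

We determine when the renormalized $n$-fold self-intersection local time of a Markov process exists under the loop measure, and which of its even moments are finite. Throughout, $n\ge2$ is fixed.

Let $X$ be a transient Borel right process on a locally compact space $S$ with a countable base. As in \cite[Section 2.1]{LMR1}, we assume that $X$ has transition densities $0<p_t(x,y)<\infty$ and a dual right process, relative to a $\sigma$-finite measure $\mathfrak m$. Let $Q^{x,y}_t$ be the bridge measure of mass $p_t(x,y)$ on paths of lifetime $\zeta=t$. Set
\[
u(x,y)=\int_0^\infty\! p_t(x,y)\,dt,\quad
Q^{x,y}=\int_0^\infty\! Q_t^{x,y}\,dt,\quad
\mu=\int_0^\infty\!\!\int Q^{x,x}_t\,d\mathfrak m(x)\,\frac{dt}{t}.
\]
The measure $\mu$ is the loop measure. Let $\RR$ be the set of finite Revuz measures of positive continuous additive functionals. The functional of $\nu\in\RR$ is denoted by $A_t$, and $A=A_\zeta$.

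Le Jan, Marcus and Rosen \cite[Theorems 1.1 and 1.3]{LMR} consider L\'evy processes in $R^d$, $d=1,2$, that satisfy a sector condition and a bound $|\hat u(\xi)|\le1/\varrho(|\xi|)$, with $\varrho$ regularly varying of index in $((1-\frac1{2n})d,d\,]$. They assume that $|\hat\nu|^2$ is integrable against the $2n$-fold convolution of $1/\varrho$. They prove that suitable polynomials in the mollified occupation density, integrated against $\nu$, converge in $L^p(\mu)$ for all $p\ge2$. The limits $L_n(\nu)$ satisfy, for $k\ge2$,
\begin{equation}\label{mom}
\begin{gathered}
\mu\Big(\prod_{a=1}^kL_{n_a}(\nu_a)\Big)=\int R_{\bf n}(x_1,\dots,x_k)\prod_{a=1}^kd\nu_a(x_a),\\
R_{\bf n}=\frac{\prod_a n_a!}{N}\sum_{\pi\in\mathcal M}\prod_{j=1}^Nu(x_{\pi(j)},x_{\pi(j+1)}).
\end{gathered}
\end{equation}
Here $N=\sum n_a$, and $\mathcal M$ is the set of maps $\pi:\mathbb Z/N\mathbb Z\to[1,k]$ that take each value $a$ exactly $n_a$ times and are \emph{alternating}: $\pi(j+1)\ne\pi(j)$ for all $j$.

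To discuss necessary conditions we need a description of $L_n$ that is not tied to an approximation scheme. We use Le Jan's multi-occupation fields \cite{LJ,Chang},
\[
F(f_1,\dots,f_l)=\int_{\circlearrowleft}\prod_{j=1}^lf_j(X_{t_j})\,dA_{t_j},
\]
where the integral is over the $(t_1,\dots,t_l)$ that are in cyclic order on the loop.

\begin{definition}\label{def}
Call $\nu\in\RR$ \emph{admissible} if for each $\ep>0$ there is a set $B$ with $\nu(B^c)<\ep$ and $\int_B\int_Bu^2\,d\nu\,d\nu<\infty$. We say that \emph{$L_n$ exists for $\nu$} if $\nu$ is admissible and, for each bounded Borel $g\ge0$, there is a $Z\in L^2(\mu)$ such that
\begin{multline}\label{char}
\mu\big(Z\,F(f_1,\dots,f_l)\big)=n!\sum_{J\subseteq[1,l],\,|J|=n}\int
\prod_{j\in J}u(y_j,x)u(x,y_{j+1})\\
\times\prod_{j\notin J}u(y_j,y_{j+1})\prod_{j=1}^lf_j(y_j)\,d\nu(y_j)\;g(x)\,d\nu(x)
\end{multline}
whenever $f_j\ge0$ and $F(f_1,\dots,f_l)\in L^2(\mu)$. (Here $y_{l+1}=y_1$.) We let $L_n(g\nu)$ be the unique such $Z$ in the closed span $H_\nu$ of these fields, and extend to signed $g$ by linearity.
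\end{definition}

Formula \eqref{char} describes a loop that visits $x$ $n$ times, with all terms containing $u(x,x)$ removed. Summed over the cyclic orders of the $f_j$, it is \eqref{mom} with $n_2=\dots=n_k=1$. Admissibility ensures that there are enough test fields. We define $L_m$, $1\le m<n$, in the same way.

Our conditions involve the cyclic integrals of the $n$-th power of $u$,
\begin{equation}\label{Gamma}
\Gamma_k(\nu)=\int\big(u(x_1,x_2)\cdots u(x_{k-1},x_k)u(x_k,x_1)\big)^n\prod_{a=1}^kd\nu(x_a).
\end{equation}

\begin{theorem}\label{T1}
Let $\nu\in\RR$ and let $p\ge2$ be even. The following are equivalent.
\begin{itemize}
\item[(i)] $\Gamma_k(\nu)<\infty$ for $2\le k\le p$.
\item[(ii)] $L_n$ exists for $\nu$, and $L_n(g\nu)\in L^p(\mu)$ for every bounded $g$.
\end{itemize}
In particular, $L_n$ exists for $\nu$ if and only if
\[
\iint\big(u(x,y)u(y,x)\big)^n\,d\nu(x)\,d\nu(y)<\infty.
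\]
\end{theorem}

\begin{theorem}\label{T2}
Assume (i). Then \eqref{mom} holds for $2\le k\le p$, $1\le n_a\le n$ and $\nu_a=g_a\nu$ with $g_a$ bounded. Moreover
\begin{equation}\label{twosided}
\Gamma_k(\nu)\le\mu\big(L_n(\nu)^k\big)\le(nk-1)!\max_{2\le l\le k}\Gamma_l(\nu)^{k/l}.
\end{equation}
\end{theorem}

Since $\Gamma_k^{1/k}$ is at most the Hilbert--Schmidt norm of the kernel $u^n$, we have:

\begin{corollary}\label{C1}
If $\iint u^{2n}\,d\nu\,d\nu<\infty$, then $L_n(g\nu)\in L^p(\mu)$ for all bounded $g$ and all $2\le p<\infty$. If $u(x,y)\le Cu(y,x)$, this condition is also necessary for $L_n$ to exist.
\end{corollary}

The variables $L_n(g\nu)$ are constructed explicitly. Mark the loop at the points of a Poisson process of intensity $\la\,dA_t$. The marks cut it into arcs. Let $\alpha_{i,\la}(g)$ be the sum, over all sets of $i$ distinct arcs, of their mutual intersection local time with respect to $g\nu$; see Lemma \ref{Lalpha}. Set $c_\la(x)=Q^{x,x}(1-e^{-\la A})$ and
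\begin{equation}\label{Y}
Y_{m,\la}(g)=m!\sum_{i=1}^m\binom{m-1}{i-1}\alpha_{i,\la}\big((-c_\la)^{m-i}g\big).
\end{equation}
We write $\mu$ for the measure on marked loops as well.

\begin{theorem}\label{T3}
Assume (i). There are increasing sets $E_i$, with $\nu(E_i^c)\to0$, such that the $Y_{n,\la}(g)$ built from $1_{E_i}\nu$ converge in $L^p(\mu)$ to $L_n(1_{E_i}g\nu)$ as $\la\to\infty$. These limits converge in $L^p(\mu)$ to $L_n(g\nu)$ as $i\to\infty$.
\end{theorem}

For a L\'evy process let $\tau_j$ be the $j$-fold convolution of $|\hat u|$ and, as in \cite{LMR}, let $\|\nu\|^2_{2,\tau_{j}}=\int\tau_{j}|\hat\nu|^2\,d\xi$. The next theorem treats signed measures and identifies our variables with those of \cite{LMR}.

\begin{theorem}\label{T4}
Let $X$ be a L\'evy process in $R^d$, $d\ge1$, with $0<p_t<\infty$.
\begin{itemize}
\item[(a)] Suppose that $X$ is exponentially killed and that some nonzero measure has finite norm $\|\cdot\|_{2,\tau_{2n}}$. For $m\le n$, the map $L_m$ extends by continuity, in every $L^p(\mu)$, $2\le p<\infty$, to all finite signed measures with $\|\nu\|_{2,\tau_{2m}}<\infty$. For $k\ge2$ and $n_a\le n$,
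\[
\Big|\mu\Big(\prod_{a=1}^kL_{n_a}(\nu_a)\Big)\Big|\le\frac{|\mathcal M|}{N}\prod_{a=1}^kn_a!\,\|\nu_a\|_{2,\tau_{2n_a}}.
\]
\item[(b)] Under the hypotheses of \cite[Theorem 1.1]{LMR}, if $\nu\in\RR$ or $X$ is exponentially killed, then $L_n(\nu)$ equals the limit constructed there.
\end{itemize}
\end{theorem}

Theorem \ref{T1} enlarges the range even for sectorial L\'evy processes with power-law exponents. In Example \ref{Ex}, $d=1$ and $|\hat u(\xi)|\asymp|\xi|^{-\alpha}$. There \cite{LMR} requires $\alpha>1-\frac1{2n}$, whereas $L_n$ exists for Lebesgue measure on an interval, with all moments, exactly when $\alpha>1-\frac1n$. The example also shows that condition (i) is different for each $p$.

For symmetric processes the subject goes back to Dynkin \cite{D1}. The hypothesis of Corollary \ref{C1} appears as a sufficient condition, for symmetric L\'evy processes under regularity assumptions, in \cite{MR,Rosen}. Planar Brownian loops are treated in \cite{LJ}, and the case $n=1$ in \cite{LMR1}. Reducing self-intersections to intersections of separate pieces of a path is a classical device \cite{LG}. Counterterms made of lower order intersection local times are used in \cite{D2}, and the coefficients in \eqref{Y} are those of the Laguerre polynomials of the discrete theory \cite{LJ,Rosen}. What allows us to drop the regularity assumptions is that the cutoff is measured by the additive functional of $\nu$ itself. All error terms can then be controlled by the sub-Markov property and H\"older's inequality.

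We do not claim that the spatial mollifications of \cite{LMR} converge in this generality. For odd $p$ our proof gives (ii)$\Rightarrow$(i), but we do not prove the converse.

Section \ref{S2} studies the variables $Y_{m,\la}$. Section \ref{S3} proves sufficiency and Theorems \ref{T2} and \ref{T3}. Necessity is proved in Section \ref{S4}, and L\'evy processes are treated in Section \ref{S5}. The following notation is used throughout.

\medskip
\begin{tabular}{ll}
$u_\la(x,y)$, $\wt u(x,y)$ & $Q^{x,y}(e^{-\la A})$ and $Q^{x,y}(1-e^{-\la A})$, so that $u=u_\la+\wt u$\\
$c(x)=c_\la(x)$ & $\wt u(x,x)$\\
$w_\la(x,y)$, $v_\la$ & $u_\la(x,y)u_\la(y,x)$ and $w_\la^{1/2}$; $w=w_0$, $v=v_0$\\
$W_\la$ & $w-w_\la$\\
$U$, $U_\la$, $*$ & operators and composition of kernels, relative to $\nu$\\
$\theta$, $\sigma$ & $1/(2n-1)$ and $1/(n-1)$\\
$[s^m]$ & the coefficient of $s^m$ in a formal power series
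\end{tabular}

\section{Loop measures and approximate intersection local times}\label{S2}

A bridge that is cut at a time chosen according to $dA_t$ splits into two bridges. That is, if $\Phi_t\ge0$ is a functional $\Phi$ of the path before time $t$, $\Psi_t\ge0$ is a functional $\Psi$ of the path after time $t$, and $f\ge0$, then
\begin{equation}\label{split}
Q^{x,y}\Big(\int\Phi_tf(X_t)\Psi_t\,dA_t\Big)=\int Q^{x,z}(\Phi)f(z)Q^{z,y}(\Psi)\,d\nu(z).
\end{equation}
See \cite[Lemma 1 and Proposition 3]{FPY} and the proof of \cite[Lemma 2.1]{LMR1}. For $t_1,\dots,t_l$ in cyclic order, let $\Delta_j$ be the increment of $A_t$ on the arc from $t_j$ to $t_{j+1}$. Iterating \eqref{split} and integrating out the root of the loop gives
\begin{equation}\label{kac}
\mu\Big(\int_\circlearrowleft\prod_{j=1}^lf_j(X_{t_j})\phi_j(\Delta_j)\,dA_{t_j}\Big)
=\int\prod_{j=1}^lf_j(y_j)\,Q^{y_j,y_{j+1}}(\phi_j(A))\,d\nu(y_j).
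\end{equation}
(The arc that contains the root contributes its duration divided by $\zeta$, and these $l$ weights add up to one.) In particular, for $l\ge2$,
\begin{equation}\label{expmom}
\mu(A^l)\le(l-1)!\,\|u\|^l_{L^2(\nu\times\nu)}.
\end{equation}

Let $q\ge2$. Call a Borel set $E$ \emph{$q$-tame} if $\inf_{E\times E}u>0$ and the functions $u(x,\cdot)$, $u(\cdot,x)$, $x\in E$, form a relatively compact subset of $L^q(1_E\nu)$. Call $E$ \emph{good} if it is $n$-tame and $\{w(x,\cdot):x\in E\}$ is relatively compact in $L^n(1_E\nu)$. A class of sets \emph{exhausts} $\nu$ if it contains sets whose complements have arbitrarily small measure. Tameness and goodness pass to subsets, so exhausting sequences of such sets can be taken to be increasing.

\begin{lemma}\label{Ltame}
If the sets $B$ with $\int_B\int_Bu^q\,d\nu\,d\nu<\infty$ exhaust $\nu$, so do the $q$-tame sets. If $\Gamma_2(\nu)<\infty$, the good sets exhaust $\nu$, and $\nu$ is admissible.
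\end{lemma}

\begin{proof}
Let $h=\int_0^1p_t\,dt>0$, so that $u(x,y)\ge\int h(x,z)h(z,y)\,d\mathfrak m(z)$. Take a probability measure $\mathfrak m'\le C\mathfrak m$. The sets
\[
B_i=\{x:\ \mathfrak m'(z:h(x,z)\wedge h(z,x)>1/i)>2/3\}
\]
increase to $S$, and $u\ge1/(3Ci^2)$ on $B_i\times B_i$. In particular $u\le C_iw$ there. Next, if a kernel $K$ is in $L^q(B\times B)$, the image of $1_B\nu$ under $x\mapsto K(x,\cdot)$ is a finite measure on a separable Banach space, and hence is tight. Apply this to $u$, to its transpose, and to $w$.
\end{proof}

\emph{In the rest of this section $\nu$ is carried by an $n$-tame set $E$, and all space variables range over $E$.}

\begin{lemma}\label{Lres}
For $0\le\kappa<\la$,
\begin{gather}
u_\kappa=u_\la+(\la-\kappa)\,u_\kappa*u_\la,\qquad u_\kappa*u_\la=u_\la*u_\kappa,\qquad \wt u=\la\,u*u_\la,\label{res}\\
\int u_\la(x,y)\,d\nu(y),\quad\int u_\la(y,x)\,d\nu(y),\quad\int v_\la(x,y)\,d\nu(y)\ \le\ 1/\la,\label{sub}\\
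c_\la(x)=\int_0^\la\!\!\int w_\kappa(x,y)\,d\nu(y)\,d\kappa.\label{c}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{split}, $Q^{x,y}(A)=u*u(x,y)<\infty$. So $A$ is finite, and \eqref{split} gives \eqref{res}. It also gives $\int w_\kappa(x,y)\,d\nu(y)=Q^{x,x}(Ae^{-\kappa A})$, and hence \eqref{c}. For $\beta>0$ and all $z\in S$, \eqref{split} shows that
\[
\la\int Q^{x,y}(e^{-\beta\zeta-\la A})\,Q^{y,z}(e^{-\beta\zeta})\,d\nu(y)\le Q^{x,z}(e^{-\beta\zeta}).
\]
Integrate in $z$ against positive functions whose $\beta$-potentials increase to $1$, and let $\beta\to0$. This is the first bound in \eqref{sub}. The second follows in the same way from the dual process, and the third by the Cauchy--Schwarz inequality.
\end{proof}

Thus $u_\la\downarrow0$ almost everywhere, in either variable. Also $\la U_\la$ is a contraction of $L^2(\nu)$, and $(I+\la U)^{-1}=I-\la U_\la$.

Choose increasing finite partitions $\mathcal P_r$ that generate the Borel sets of $E$, such that $u(x,\cdot)$ and $u(\cdot,x)$ vary by at most $1/r$ in $L^2(\nu)$ on each part. Let $\delta_x^r=1_B/\nu(B)$, where $x\in B\in\mathcal P_r$. Null parts are ignored. Call a kernel \emph{regular} if it has the form $\langle u(x,\cdot),Tu(\cdot,y)\rangle$ with $T$ bounded on $L^2(\nu)$. A regular kernel is bounded, and it varies by $O(1/r)$ on each product of two parts, including the diagonal ones. By \eqref{res}, $\wt u$ is regular.

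\subsection{The renormalized sums and their moments}

For each arc $\gamma$ between consecutive marks let $\ell^r_\gamma(x)=\int_\gamma\delta^r_x(X_t)\,dA_t$. A loop without marks has no arcs. Set
\[
\alpha^r_{i,\la}(g)=\int g(x)\sum_{\{\gamma_1,\dots,\gamma_i\}}\ell^r_{\gamma_1}(x)\cdots\ell^r_{\gamma_i}(x)\,d\nu(x),
\]
where the sum is over sets of $i$ distinct arcs. Its average over the marks is
\begin{equation}\label{avg}
\frac1i\int g(x)\int_\circlearrowleft\prod_{j=1}^i\delta^r_x(X_{t_j})(1-e^{-\la\Delta_j})\,dA_{t_j}\,d\nu(x).
\end{equation}

A \emph{word} of length $|\pi|=M$ is a map $\pi$ from $\mathbb Z/M\mathbb Z$ onto $[1,k]$. Gap $j$ lies between positions $j$ and $j+1$. Given a set $J$ of gaps, called \emph{cuts}, put
\[
G(\pi,J)=\prod_{j\in J}\wt u(x_{\pi(j)},x_{\pi(j+1)})\prod_{j\notin J}u_\la(x_{\pi(j)},x_{\pi(j+1)}).
\]
We say that $J$ is \emph{separating} if it is not empty and no letter is repeated within a block between consecutive cuts. A position is \emph{interior} if neither adjacent gap is a cut.

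We use Finner's inequality \cite{Finner}: if each variable occurs in exactly $q$ of the functions $h_j$, then $\int\prod|h_j|\le\prod\|h_j\|_q$ for any product measure, each norm being taken in the variables of $h_j$. For finite measures ``at most $q$'' suffices, at the cost of a constant.

\begin{lemma}\label{Lalpha}
For $i\le n$ and bounded $g$, the limit $\alpha_{i,\la}(g)=\lim_r\alpha^r_{i,\la}(g)$ exists in $L^p(\mu)$ for all $2\le p<\infty$. For $k\ge2$,
\begin{equation}\label{almom}
\mu\Big(\prod_{a=1}^k\alpha_{i_a,\la}(g_a)\Big)=\sum_{\pi}\frac1{|\pi|}\sum_{J\ \rm separating}\int G(\pi,J)\prod_{a=1}^kg_a(x_a)\,d\nu(x_a),
\end{equation}
where $\pi$ runs over the words in which each letter $a$ occurs $i_a$ times.
\end{lemma}

\begin{proof}
Expand $\mu(\prod_a\alpha^{r_a}_{i_a,\la}(g_a))$ according to the cyclic order of the times and the set $J$ of gaps that contain a mark. The times of each factor lie in distinct arcs exactly when $J$ is separating. By \eqref{kac} we obtain the right-hand side of \eqref{almom}, except that the variable at position $j$ is a point $y_j$, averaged against $\delta^{r_{\pi(j)}}_{x_{\pi(j)}}$.

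Since $\wt u$ is regular, we can replace $y_j$ by $x_{\pi(j)}$ in the factors $\wt u$ with a uniformly small error. The averages then factor over the blocks. A block with the distinct letters $a_1,\dots,a_b$ contributes a conditional expectation, on a product of partitions, of $\prod_{j<b}u_\la(x_{a_j},x_{a_{j+1}})$. This function is in $L^n(\nu^b)$ because $E$ is $n$-tame. So the conditional expectations converge to it in $L^n$ as $\min r_a\to\infty$. Each letter occurs in at most $n$ blocks. Finner's inequality therefore shows that the replacement error vanishes and that the moments converge to \eqref{almom}. As the $r_a$ may tend to infinity separately, $\alpha^r_{i,\la}(g)$ is Cauchy in $L^p(\mu)$ for all even $p$, and the lemma follows.
\end{proof}

\begin{lemma}\label{Lstruct}
Let $k\ge2$ and $n_a\le n$. Then
\[
\mu\Big(\prod_{a=1}^kY_{n_a,\la}(g_a)\Big)=\int K_\la\prod_{a=1}^kg_a(x_a)\,d\nu(x_a),
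\]
where $K_\la$ is a finite linear combination, with coefficients depending only on $\bf n$, of terms
\begin{equation}\label{term}
G(\pi,J)\prod_{a=1}^kc(x_a)^{j_a}.
\end{equation}
Here $j_a\ge0$, $J$ is a set of gaps, and $\pi$ is an alternating word in which $a$ occurs $n_a-j_a\ge1$ times. Furthermore:
\begin{itemize}
\item[(a)] If $j_a\ge1$, then $a$ occupies at least one interior position.
\item[(b)] If $k=2$, then $a$ occupies at most $j_a$ interior positions.
\item[(c)] The terms with all $j_a=0$ add up to a function that lies between $0$ and $R_{\bf n}$ and tends to $R_{\bf n}$ almost everywhere as $\la\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t=s/(1+sc)$. By \eqref{Y}, $Y_{m,\la}(g)=m!\,[s^m]\sum_i\alpha_{i,\la}(t^ig)$. Thus $K_\la/\prod n_a!$ is found by giving each occurrence of $a$ in \eqref{almom} the weight $t_a=s_a/(1+s_ac(x_a))$, summing over all words, and taking the coefficient of $\prod s_a^{n_a}$.

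Collapse each maximal run of equal letters to one position. This gives an alternating word. Rooting the original word at the start of a run shows that the factor $1/|\pi|$ becomes the reciprocal of the new length. Every gap inside a run must be a cut, and contributes $c$. So a run of length one has weight $t$, and the longer runs have total weight $\sum_{i\ge2}t^ic^{i-1}=s-t$.

At a position next to a cut, the separating property does not depend on the length of the run. The weights of such a position add up to $s$. An interior position has weight $t$ or $s-t$. The coefficient of $s^{n_a}$ in a product of $n_a-j_a$ such weights is a multiple of $c^{j_a}$. It vanishes if $j_a\ge1$ and all the weights are $s$. This proves \eqref{term} and (a).

When $k=2$, an interior position must come from a long run. Otherwise its two neighbors would repeat a letter within a block, or there would be no cut at all. Since $s-t=O(s^2)$, we get (b).

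The terms with all $j_a=0$ add up to $N^{-1}\prod n_a!\sum_{\pi\in\mathcal M}\sum_{J\ \rm separating}G(\pi,J)$. The inner sum lies between $\prod\wt u$ and $\prod(\wt u+u_\la)=\prod u$. This gives (c).
\end{proof}

The next two lemmas relate $Y_{m,\la}$ to Definition \ref{def}. In both, $m\le n$ and \eqref{char} is read with $m$ in place of $n$.

\begin{lemma}\label{Lweak}
For bounded $g,f_j\ge0$, $\mu(Y_{m,\la}(g)F(f_1,\dots,f_l))$ converges, as $\la\to\infty$, to the right-hand side of \eqref{char}.
\end{lemma}

\begin{proof}
A nonempty set $J$ of gaps cuts the cycle $y_1,\dots,y_l$ into $|J|$ strings. Let $\Pi_J(x)$ be the product, over these strings $y_b,\dots,y_e$, of
\[
\int\big(u(x,y_b)\cdots u(y_e,x)-u_\la(x,y_b)\cdots u_\la(y_e,x)\big)\prod_{j=b}^ef_j(y_j)\,d\nu(y_j).
\]
Each factor is the diagonal value of a regular kernel. Multiply \eqref{avg} by $F$ and use \eqref{kac}. There are $\binom{i-1}{|J|-1}$ ways to distribute $i$ times over exactly the gaps in $J$. Letting $r\to\infty$, we get
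\[
\mu(\alpha_{i,\la}(g)F)=\sum_{J\neq\emptyset}\binom{i-1}{|J|-1}\int g\,c^{\,i-|J|}\,\Pi_J\,d\nu.
\]
By binomial inversion, $\mu(Y_{m,\la}(g)F)=m!\sum_{|J|=m}\int g\,\Pi_J\,d\nu$. Now use $u_\la\downarrow0$.
\end{proof}

\begin{lemma}\label{Lkey}
Suppose that $Z\in L^2(\mu)$ satisfies \eqref{char} for a bounded $g$ and all bounded $f_j\ge0$. Then
\begin{equation}\label{key}
\mu\big(Z\,Y_{m,\la}(g)\big)=m!\,(m-1)!\iint W_\la(x,y)^mg(x)g(y)\,d\nu(x)\,d\nu(y).
\end{equation}
\end{lemma}

\begin{proof}
For fixed $x$ let $U^s$ have the kernel $u(y,y')+s\,u(y,x)u(x,y')$. The right-hand side of \eqref{char} is
\[
m!\int g(x)\operatorname{tr}\Big([s^m]\prod_jf_jU^s\Big)d\nu(x),
\]
and the operator under the trace has finite rank. Insert factors $e^{-\la_j\Delta_j}$ in the integral that defines $F$. Since $\Delta_j^i/i!$ is an integral over $i$ further ordered times, expanding the exponentials shows that, for small $\la_j$, this replaces the $j$-th factor $U^s$ by $U^s(I+\la_jU^s)^{-1}$. The expansion converges in $L^2(\mu)$ by \eqref{expmom}.

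Both sides are analytic in a neighborhood of $[0,\infty)^l$. For the left side this follows from \eqref{expmom}, and for the right side from the invertibility of $I+\kappa U$, $\kappa\ge0$. So the identity holds for all $\la_j\ge0$. By \eqref{res} and the formula for inverting a rank one perturbation, $U^s(I+\la U^s)^{-1}$ has the kernel
\[
u_\la(y,y')+t\,u_\la(y,x)u_\la(x,y'),\qquad t=s/(1+sc(x)).
\]
Hence a factor $1-e^{-\la\Delta_j}$ produces the kernel
\begin{align*}
D(y,y')=\wt u(y,y')&+s\big(\wt u(y,x)u(x,y')+u_\la(y,x)\wt u(x,y')\big)\\
&+(s-t)\,u_\la(y,x)u_\la(x,y').
\end{align*}

Apply this to \eqref{avg}. Each term of $[s^m]\prod_{j=1}^iD(y_j,y_{j+1})$ is a product of a power of $c(x)$, regular kernels, and at most $m$ factors $u$ or $u_\la$ that join $x$ to some $y_j$. These last factors are in $L^n(\nu\times\nu)$. The convergence of conditional expectations and H\"older's inequality allow us to let $r\to\infty$. For bounded $h$ we get
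\[
\mu(Z\alpha_{i,\la}(h))=\frac{m!}{i}\iint g(x)h(y)\,[s^m]D(y,y)^i\,d\nu(x)\,d\nu(y).
\]
Here $D(y,y)=c(y)+sW_\la(x,y)+O(s^2)$. Finally
\[
\sum_{i=1}^m\frac1i\binom{m-1}{i-1}(-c(y))^{m-i}D^i=\frac{(D-c(y))^m-(-c(y))^m}{m},
\]
in which the coefficient of $s^m$ is $W_\la^m/m$.
\end{proof}

\subsection{Bounds for the error terms}

\begin{lemma}\label{Lerr}
Let $E$ be good, $k\ge2$ and $n_a\le n$. Let $g_a$ be bounded and vanish outside $D_a$. Suppose that, for all $l\ge2$ and all distinct $a_1,\dots,a_l$, the integrand of $\Gamma_l$ is integrable over $D_{a_1}\times\dots\times D_{a_l}$. Then
\[
\lim_{\la\to\infty}\mu\Big(\prod_{a=1}^kY_{n_a,\la}(g_a)\Big)=\int R_{\bf n}\prod_{a=1}^kg_a(x_a)\,d\nu(x_a),
\]
and the integral converges absolutely.
\end{lemma}

\begin{proof}
The functions $v(x,\cdot)^{2n}$ are uniformly integrable. So \eqref{sub} implies that $\sup_x\int v_\kappa^{2n}(x,y)\,d\nu(y)\to0$ as $\kappa\to\infty$. By H\"older's inequality $\int w_\kappa\le(\int v_\kappa)^{1-\theta}(\int v_\kappa^{2n})^\theta$. Therefore \eqref{sub} and \eqref{c} give
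\begin{equation}\label{csmall}
\sup_xc_\la(x)=o(\la^\theta).
\end{equation}

An alternating word defines a directed multigraph on $[1,k]$ without loops, in which each vertex has equal in- and out-degree. Given any such graph with degrees at most $n$, add loops until all degrees equal $n$. By K\"onig's theorem the result is the union of the graphs of $n$ permutations $\rho_1,\dots,\rho_n$. The product of $u$ over the original edges is therefore
\begin{equation}\label{konig}
\prod_{i=1}^nP_i^{1/n},\qquad P_i=\prod_{a:\,\rho_i(a)\ne a}u^n(x_a,x_{\rho_i(a)}).
\end{equation}
By hypothesis each $P_i$ is integrable over $\prod D_a$. By H\"older's inequality so is $R_{\bf n}$. In view of Lemma \ref{Lstruct}(c) and \eqref{csmall}, it remains to prove that
\begin{equation}\label{goal}
\la^{\theta\sum j_a}\int_{\prod D_a}G(\pi,J)\,d\nu^k\le C,\qquad\la\ge1,
\end{equation}
for each term \eqref{term} in which $T=\{a:j_a\ge1\}$ is not empty.

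For $a\in T$ we may increase $j_a$ so that $a$ has out-degree $n-j_a\ge1$. By Lemma \ref{Lstruct}(a) we can choose an edge $a\to\phi(a)$ that carries $u_\la$. Bound the kernels on all edges not chosen by $u$. We treat the chosen edges in two ways.

\emph{Pairs.} Suppose that $a,b\in T$, $\phi(a)=b$, $\phi(b)=a$ and $j_a\ge j_b$. Put $h_a=v^{2n}+\la v_\la$. Since $2\theta j+(1-\theta j)/n=(j+1)/n$,
\[
\la^{\theta(j_a+j_b)}w_\la\le(\la v_\la)^{2\theta j_a}(v^{2n})^{(1-\theta j_a)/n}\le h_a^{(j_a+1)/n}.
\]
Delete the two chosen edges from the graph. In- and out-degrees remain equal, and $a$ now needs $j_a+1$ loops. Declare $a$, but not $b$, to be \emph{active}.

\emph{The other vertices of $T$.} In each remaining cycle of $\phi$, which has length at least three, omit one vertex with minimal $j_a$, and bound the kernel on its chosen edge by $u$. Declare all other unpaired vertices of $T$ to be active. They carry at least two thirds of the sum of $j_a$ over the unpaired vertices, and $2/(3n)\ge\theta$. So it is enough to assign a factor $\la^{j_a/n}$ to each of them. Put $h_a=\la u_\la$. Since $u$ is bounded below,
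\[
\la^{j_a/n}u_\la\le h_a^{j_a/n}u^{1-j_a/n}\le C\,h_a^{j_a/n}\,u .
\]
The edge stays in the graph, and $a$ needs $j_a$ loops.

In both cases an active vertex $a$ carries the factor $h_a(x_a,x_{\phi(a)})^{1/n}$ once for each of its loops. Applying \eqref{konig} to the remaining graph, we bound $\la^{\theta\sum j_a}G(\pi,J)$ by
\[
C\prod_{i=1}^n\Big(P_i\prod_{a\ {\rm active},\ \rho_i(a)=a}h_a(x_a,x_{\phi(a)})\Big)^{1/n}.
\]
By \eqref{sub} and goodness, $\sup_y\int h_a(x,y)\,d\nu(x)\le C$. The edges $a\to\phi(a)$ with $a$ active contain no cycle, and the fixed points of $\rho_i$ do not occur in $P_i$. So in the $i$-th bracket we can integrate out the active fixed points one at a time, starting from the leaves. What remains is at most $CP_i$. H\"older's inequality gives \eqref{goal}.
\end{proof}

\section{Existence and joint moments}\label{S3}

\subsection{Second moments}

\begin{lemma}\label{L2}
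If $\Gamma_2(\nu)<\infty$ and $m\le n$, then $L_m$ exists for $\nu$, $L_m(g\nu)$ depends only on the measure $g\nu$, and
\begin{equation}\label{iso}
\mu\big(L_m(g\nu)^2\big)=m!\,(m-1)!\iint w(x,y)^mg(x)g(y)\,d\nu(x)\,d\nu(y).
\end{equation}
If $\nu$ is carried by a good set, then $Y_{m,\la}(g)\to L_m(g\nu)$ in $L^2(\mu)$.
\end{lemma}

\begin{proof}
Suppose first that $\nu$ is carried by a good set. Denote the right-hand side of \eqref{iso} by $\mathcal E$. By Lemma \ref{Lerr}, $\|Y_{m,\la}(g)\|_2^2\to\mathcal E$. By Lemma \ref{Lweak} and the Riesz representation theorem, there is a $Z\in H_\nu$ with $\|Z\|_2^2\le\mathcal E$ that satisfies \eqref{char} for bounded $f_j$. By Lemma \ref{Lkey}, $\mu(ZY_{m,\la}(g))\to\mathcal E$. Therefore
\[
\|Y_{m,\la}(g)-Z\|_2^2\to\|Z\|_2^2-\mathcal E\le0 .
\]
This gives the convergence and \eqref{iso}. Monotone convergence extends \eqref{char} to unbounded $f_j$.

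If $g\ge0$ and $\nu'=g\nu$, every multi-occupation field of $\nu'$ is also one of $\nu$. So the projection of $L_m(g\nu)$ on $H_{\nu'}$ is the variable $L_m(\nu')$ defined relative to $\nu'$. Whenever \eqref{iso} holds for both, they have the same norm, and so they are equal.

In general take good sets $E_i$ increasing to full measure. By the last paragraph the variables $L_m(1_{E_i}g\nu)$ are consistently defined, and by \eqref{iso} they form a Cauchy sequence. The limit satisfies \eqref{iso}. It satisfies \eqref{char} for bounded $f_j$ supported in some $E_i$, and then in general by monotone convergence. The argument of the last paragraph now applies to $\nu$ itself.
\end{proof}

\subsection{Higher moments}

We first show that, away from the diagonal, $u$ is automatically more integrable.

\begin{lemma}\label{Lcells}
Let $\nu$ be carried by an $n$-tame set, and let $\ep>0$. There are finitely many disjoint sets, called cells, with the following properties. They cover all but mass $\ep$. Each is a single atom or has mass at most $\ep$. Finally, $u\in L^{2n}(B\times B')$ for any two distinct cells $B,B'$.
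\end{lemma}

\begin{proof}
The measure $\nu$ is carried by the fine support of $A_t$, that is, by the points from which $A_t$ increases immediately; see \cite[Section 64]{Sharpe}. So $\la U_\la f\to f$, $\nu$-a.e., for bounded continuous $f$. Since $\la U_\la f=U(\la f-\la^2U_\la f)$, there are bounded functions $f_i$, with $\sum\|f_i\|_\infty^2<\infty$, such that the map $\chi=(Uf_i)_{i\ge1}$ into $\ell^2$ is injective off a null set. By \eqref{sub} and \eqref{res},
\[
\la\iint(\chi_i(x)-\chi_i(y))^2u_\la(x,y)\,d\nu\,d\nu\le2\langle\chi_i,\chi_i-\la U_\la\chi_i\rangle=2\langle\chi_i,U_\la f_i\rangle,
\]
and this is at most $C\|f_i\|^2_\infty/\la$. Put $d(x,y)=\|\chi(x)-\chi(y)\|$, and let $\la$ run through $1,2,4,\dots$. It follows that
\[
\Theta(x)=\sum_\la\la^{1.9}\int d(x,z)^2\big(u_\la(x,z)+u_\la(z,x)\big)\,d\nu(z)
\]
is integrable. Fix $K,\eta>0$. We claim that $u^{2n}$ is integrable over
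\[
\mathcal O=\{(x,y):\ \Theta(x)\le K,\ \Theta(y)\le K,\ d(x,y)\ge2\eta\}.
\]

The following bounds for $u_\la(x,\cdot)$ also hold for $u_\la(\cdot,x)$. Interpolating between \eqref{sub} and the $L^n$ bound gives $\|u_\la(x,\cdot)\|_2^2\le C\la^{\sigma-1}$. Let $e_\la=\la\,u_\la*u_{2\la}$, so that $u_\la=e_\la+u_{2\la}$. Then $e_\la\le u_\la$ and $e_\la\le C\la^\sigma$. If $\Theta(x)\le K$, it follows that
\begin{equation}\label{far}
\int_{d(x,z)\ge\eta}e_\la(x,z)\,d\nu(z)\le C\la^{-1.9},\qquad
\int_{d(x,z)\ge\eta}u_\la^2(x,z)\,d\nu(z)\le C\la^{\sigma-1.9}.
\end{equation}
The second bound is clear for $e_\la$, and passes to $u_\la=\sum_{i\ge0}e_{2^i\la}$ by Minkowski's inequality.

If $(x,y)\in\mathcal O$, every $z$ is at distance at least $\eta$ from $x$ or from $y$. By the Cauchy--Schwarz inequality,
\[
e_\la(x,y)\le C\la\cdot\la^{(\sigma-1.9)/2}\la^{(\sigma-1)/2}=C\la^{\sigma-0.45}.
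\]
Use \eqref{far} again, together with $(2n-1)\sigma\le3\le2n-1$:
\[
\iint_{\mathcal O}e_\la^{2n}\,d\nu\,d\nu\le C\la^{(2n-1)(\sigma-0.45)-1.9}\le C\la^{-1/4}.
\]
Since $u=u*u_1+\sum_\la e_\la$ almost everywhere and $u*u_1$ is bounded, the claim follows.

Take $K$ with $\nu(\Theta>K)\le\ep/2$, and discard the null set off which $\chi$ is injective. Divide what is left of $\{\Theta\le K\}$ into finitely many atoms and sets of mass at most $\ep$. By Lusin's theorem, shrink these to compact sets on which $\chi$ is continuous, losing mass at most $\ep/2$. Their images under $\chi$ are disjoint compact sets, so the claim applies to each pair.
\end{proof}

Call the cells that are not single atoms \emph{small}. Color the small cells independently and uniformly with the colors $1,\dots,k$. Let $\xi_a$ equal $1$ on the other cells, $k$ on the small cells of color $a$, and $0$ elsewhere. Write $\bf E$ for the average over colorings.

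Let $\Omega^l_\ep$ be the set of $l$-tuples whose coordinates all lie in cells, no two of them in the same small cell. Its complement has $\nu^l$-measure $O(\ep)$. By independence,
\begin{equation}\label{color}
{\bf E}\prod_{a=1}^k\xi_a(x_a)=1\ \text{ on }\Omega^k_\ep,\qquad
{\bf E}\prod_{j=1}^l(\xi_a(x_j)-1)=0\ \text{ on }\Omega^l_\ep.
\end{equation}

\begin{lemma}\label{Loff}
Let $\nu$ be carried by a good set. For all $k\ge2$, $n_a\le n$, bounded $g_a$, and every coloring, \eqref{mom} holds with $\nu_a=g_a\xi_a\nu$. No assumption on $\Gamma_l$, $l\ge3$, is needed.
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma \ref{Lerr} for any list of the sets $D_a=\{\xi_a\ne0\}$ in which each index occurs at most twice. Split a cyclic integral according to the cells of its variables. The kernel $u^n$ is a bounded operator on $L^2(\nu)$ by Schur's test, and it is Hilbert--Schmidt between distinct cells. A cycle that visits two cells changes cell at least twice, so its integral is finite. A cycle that stays at an atom $x$ has a finite integral because $u(x,x)<\infty$. A cycle that stays in one small cell has length two, and $\Gamma_2(\nu)<\infty$.

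Write $Y_a=Y_{n_a,\la}(g_a\xi_a)$ and $V=\prod_{a\ge3}Y_a$. By Lemma \ref{L2}, $Y_1Y_2$ converges in $L^1(\mu)$, and $V$ converges almost everywhere along a sequence $\la\to\infty$. By Lemma \ref{Lerr},
\[
\mu(|Y_1Y_2|V^2)\le\tfrac12\,\mu\big((Y_1^2+Y_2^2)V^2\big)
\]
stays bounded. Truncating $V$, we see that $Y_1Y_2V$ converges in $L^1(\mu)$ along this sequence. Lemma \ref{Lerr} identifies the limit of its integral.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}, (i)$\Rightarrow$(ii), and of Theorems \ref{T2} and \ref{T3}.}
By (i) and \eqref{konig}, all the kernels $R_{\bf n}$ with $k\le p$ and $n_a\le n$ are integrable. Suppose first that $\nu$ is carried by a good set. By Lemmas \ref{Lerr} and \ref{L2} and Fatou's lemma, for $q\in\{2,p\}$ and bounded $g$ of either sign,
\[
\|L_m(g\nu)\|_q^q\le\int R_{(m,\dots,m)}\prod_{j=1}^qg(x_j)\,d\nu(x_j).
\]
Apply this to $g_a(\xi_a-1)$ and use \eqref{color}. We get ${\bf E}\|L_{n_a}(g_a(\xi_a-1)\nu)\|_q^q\to0$ as $\ep\to0$. By interpolation this also holds for $q=k$. Now average the identity of Lemma \ref{Loff} over the colorings and let $\ep\to0$. H\"older's inequality on the left, and \eqref{color} on the right, give \eqref{mom} for $\nu_a=g_a\nu$. In particular $\|Y_{n,\la}(g)\|_p\to\|L_n(g\nu)\|_p$. Together with convergence in $L^2(\mu)$, this implies convergence in $L^p(\mu)$.

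For general $\nu$ take good sets $E_i$ increasing to full measure. By \eqref{mom} and dominated convergence, $L_m(1_{E_i}g\nu)$ is Cauchy in $L^2(\mu)\cap L^p(\mu)$, and \eqref{mom} passes to the limit.

The upper bound in \eqref{twosided} follows from \eqref{konig}, in which the permutations now have no fixed points, and from $|\mathcal M|\le(nk)!/(n!)^k$. For the lower bound, keep only the word that repeats $1,\dots,k$ $n$ times, and its rotations. This shows that
\begin{equation}\label{lower}
R_{(n,\dots,n)}\ge\big(u(x_1,x_2)\cdots u(x_k,x_1)\big)^n .
\end{equation}
\qed

\section{Necessity}\label{S4}

Suppose that $L_n$ exists for $\nu$. By \eqref{char}, $g\mapsto\mu(L_n(g\nu)F)$ is continuous on $L^\infty(\nu)$ for each test field $F$. The closed graph theorem gives
\begin{equation}\label{cg}
\|L_n(g\nu)\|_2\le C_0\|g\|_\infty.
\end{equation}
For any set $E$, the variable $Z=L_n(1_E\nu)$ satisfies \eqref{char} for the measure $1_E\nu$ and $g=1$. In the proofs of the next two lemmas we use only this fact, and we write $\nu$ for $1_E\nu$.

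\begin{lemma}\label{Ln}
If $E$ is $2$-tame, then $\int_E\int_Eu^n\,d\nu\,d\nu<\infty$.
\end{lemma}

\begin{proof}
Let $u^{(r)}$ be the conditional expectation of $u$ on $\mathcal P_r\times\mathcal P_r$, for increasing finite partitions that generate the Borel sets. Consider
\[
F_r=\sum_{B\in\mathcal P_r}\nu(B)^{1-n}F(1_B,1,\dots,1_B,1),
\]
with $n$ pairs of arguments. In \eqref{char} keep only the term in which $x$ is inserted just before each point of $B$. Since $u$ is bounded below, Jensen's inequality gives $\mu(ZF_r)\ge C^{-1}\|u^{(r)}\|_n^n$.

Expand $\mu(F_r^2)$ by \eqref{kac}, and integrate out the points that carry the function $1$. This produces compositions of two or more kernels $u$, which are bounded on $E\times E$. The remaining factors $u$ join a point of $B$ to a point of $B'$. There are at most $n$ of them, and no two share a point. So $\mu(F_r^2)\le C(1+\|u^{(r)}\|_n^n)$. By the Cauchy--Schwarz inequality $\|u^{(r)}\|_n$ is bounded, and Fatou's lemma completes the proof.
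\end{proof}

\begin{lemma}\label{Lboot}
If $E$ is $n$-tame, then $\Gamma_2(1_E\nu)<\infty$.
\end{lemma}

\begin{proof}
Let $a(\la)=\iint W_\la^n\,d\nu\,d\nu$. It is finite, because $\wt u$ is bounded and $u\in L^n$, and it increases to $\Gamma_2(\nu)$. By Lemma \ref{Lkey}, $a(\la)\le C\|Y_{n,\la}(1)\|_2$.

Apply Lemma \ref{Lstruct} with $k=2$, and group the edges in pairs at the positions of the first letter. An interior position gives $w_\la$, and any other position gives at most $W_\la$. So each term is bounded by $W_\la^n$ or by
\[
W_\la^{n-l-j}w_\la^l\,(c(x)c(y))^j,\qquad1\le l\le j,\quad l+j\le n.
\]
By Young's inequality the latter is at most $W_\la^n+w_\la^q(c(x)c(y))^{n-q}$, where $q=nl/(l+j)\in[1,n/2]$. Therefore
\begin{equation}\label{ab}
a(\la)^2\le C\big(a(\la)+b(\la)\big),\qquad b(\la)=\max_q\iint c_\la(x)^{2n-2q}\,w_\la^q(x,y)\,d\nu\,d\nu,
\end{equation}
where the maximum is over these finitely many $q$.

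We begin with a crude bound. Interpolating between \eqref{sub} and the $L^n$ bound for $v(x,\cdot)$ gives $\int w_\la^q(x,y)\,d\nu(y)\le C\la^{-(n-2q)\sigma}$. By \eqref{c}, $c_\la\le C\la^\sigma$. So $b(\la)\le C\la^{n\sigma}$, and \eqref{ab} gives
\begin{equation}\label{crude}
a(\la)\le C\la^{n\sigma/2},\qquad\la\ge1.
\end{equation}

Next we bound $b$ in terms of $a$. Let $\gamma=3n\sigma/4$. Fix $x$ and $\la$, and set
\[
M=\sum_{i\ge0}2^{-\gamma i}\int W^n_{2^i\la}(x,y)\,d\nu(y),\qquad
d_i=w_{2^i\la}(x,\cdot)-w_{2^{i+1}\la}(x,\cdot),\quad i\in\mathbb Z.
\]
Then $\int d_i^{1/2}d\nu\le(2^i\la)^{-1}$ and $\int d_i^n\,d\nu\le CM2^{\gamma i^+}$. By H\"older's inequality, for $1\le q\le n/2$,
\[
\int d_i^q\,d\nu\le C(2^i\la)^{-(2n-2q)\theta}\big(M2^{\gamma i^+}\big)^{(2q-1)\theta}.
\]
This decays geometrically as $i\to\infty$, since $\gamma(2q-1)\le3n/4$ and $2n-2q\ge n$. By Minkowski's inequality and \eqref{c},
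\begin{gather*}
\int w_\la^q(x,y)\,d\nu(y)\le C\la^{-(2n-2q)\theta}M^{(2q-1)\theta},\\
c_\la(x)\le\sum_{i\in\mathbb Z}\la\,(2^{i+1}\wedge1)\int d_i\,d\nu\le C(\la M)^\theta.
\end{gather*}
So $c_\la(x)^{2n-2q}\int w_\la^q(x,y)\,d\nu(y)\le CM$. Integrating in $x$, we get
\begin{equation}\label{ba}
b(\la)\le C\sum_{i\ge0}2^{-\gamma i}a(2^i\la).
\end{equation}

For $\la\ge1$ let $a^*(\la)=\sup_{i\ge0}2^{-in\sigma/2}a(2^i\la)$. This is finite by \eqref{crude}. By \eqref{ab} and \eqref{ba},
\[
a(2^i\la)^2\le Ca^*(2^i\la)\le C\,2^{in\sigma/2}a^*(\la).
\]
Hence $a^*(\la)^2\le Ca^*(\la)$, with $C$ independent of $\la$. So $a$ is bounded.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}, (ii)$\Rightarrow$(i).}
Here $p\ge2$ may be any integer. By admissibility and Lemmas \ref{Ltame} and \ref{Ln}, the $n$-tame sets exhaust $\nu$. For such a set $E$, Lemmas \ref{Lboot} and \ref{L2} show that the projection of $L_n(1_E\nu)$ on $H_{1_E\nu}$ has squared norm $n!\,(n-1)!\,\Gamma_2(1_E\nu)$. By \eqref{cg} this is at most $C_0^2$. So $\Gamma_2(\nu)<\infty$.

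By the closed graph theorem again, $\|L_n(g\nu)\|_k\le C_1\|g\|_\infty$ for $2\le k\le p$. Let $E$ be good, and take cells and colorings for $1_E\nu$. By \eqref{lower}, \eqref{color} and Lemma \ref{Loff},
\[
\int_{\Omega_\ep^k}\big(u(x_1,x_2)\cdots u(x_k,x_1)\big)^nd\nu^k\le{\bf E}\,\mu\Big(\prod_{a=1}^kL_n(\xi_a\nu)\Big)\le(kC_1)^k.
\]
Let $\ep\to0$ and use Fatou's lemma. Then let $E$ increase to full measure.\qed

\section{L\'evy processes}\label{S5}

\noindent{\bf Proof of Theorem \ref{T4}.}
(a) We have $\hat u=1/(\gamma+\psi)$, where $\gamma>0$ is the killing rate and $\psi$ is the L\'evy exponent. Since $|\gamma+\psi|\asymp\gamma+|\psi|$ and $|\psi|^{1/2}$ is subadditive, $|\hat u(\xi+\eta)|\asymp|\hat u(\xi)|$, uniformly in $\xi$ and locally uniformly in $\eta$. By hypothesis $\tau_{2n}$ is finite somewhere. It is therefore finite at $0$, where it attains its maximum. The same comparison gives $\tau_j\le C\tau_{j+1}$. So $\tau_{2m}$ is bounded for $m\le n$, and in particular $u\in L^2(R^d)$.

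The functions $u^{(\beta)}=\int_0^\infty(1-e^{-\beta t})p_t\,dt$ increase to $u$ as $\beta\to\infty$. Each is a convolution of two $L^2$ functions, and its Fourier transform is integrable and bounded in modulus by $|\hat u|$. We now argue as in \cite[Lemma 2.2]{LMR}. Consider a directed multigraph without loops in which vertex $a$ meets $2n_a$ edges. Fourier inversion, followed by Finner's inequality with $q=2$ and the measures $|\hat u|\,d\xi$, gives
\begin{equation}\label{fourier}
\Big|\int\prod_{a\to b}u^{(\beta)}(x_b-x_a)\prod_ad\nu_a(x_a)\Big|\le\prod_a\|\nu_a\|_{2,\tau_{2n_a}}.
\end{equation}
This passes to $u$ by monotone convergence for positive measures, and then by dominated convergence for differences of positive measures of finite norm.

In particular $\iint u^{2m}\,d\nu\,d\nu\le\|\nu\|^2_{2,\tau_{2m}}$ for positive $\nu$. Corollary \ref{C1}, Theorem \ref{T2} and \eqref{fourier} now give the stated bound for measures with densities in $C_c^\infty$. These are dense for the norm: mollify, and then truncate, using that $\tau_{2m}$ is bounded. This gives the extension and the bound.

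Let $\nu\in\RR$ have finite norm, and let $\nu'$ have a nonnegative density in $C_c^\infty$. Then \eqref{iso} for $\nu+\nu'$ (or \eqref{kac} if $m=1$) and \eqref{fourier} give $\|L_m(\nu)-L_m(\nu')\|_2\le C\|\nu-\nu'\|_{2,\tau_{2m}}$. So the extension agrees with Definition \ref{def}.

(b) Let $L_n'$ denote the limit in \cite{LMR}. It satisfies \eqref{mom} and the bound in (a), by \cite[Theorem 1.3]{LMR}. In particular $\Gamma_2$ is finite for the positive measures allowed there.

Let $\nu$ have a density in $C_c^\infty$. By \eqref{mom} for $L_n'$, and \eqref{char} for Lebesgue measure on a large ball, $L_n(\nu)$ and $L'_n(\nu)$ have the same inner product with $(\int f(X_t)\,dt)^j$ for all $j\ge1$ and $f\in C_c^\infty$. By construction $L_n'(\nu)$ lies in the closed span of these powers. It is therefore the projection of $L_n(\nu)$ on this span. The two variables have the same norm, so they are equal.

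For general $\nu$, choose measures $\nu'$ with densities in $C_c^\infty$, nonnegative if $\nu\ge0$, such that $\|\nu-\nu'\|_{2,\tau_{2n}}\to0$. This is possible because, under the hypotheses of \cite{LMR}, $\tau_{2n}$ is locally integrable and bounded near infinity. Both constructions are continuous along this approximation: $L_n'$ by its moment bound, and $L_n$ by (a) or, when $\nu\in\RR$, by \eqref{iso}.\qed

\begin{example}\label{Ex}
Let $\frac12<\alpha<1$ and $0<\beta<2\alpha-1$. Let $X$ be an $\alpha$-stable subordinator minus an independent $\beta$-stable subordinator, killed at rate one. Then
\[
\hat u(\xi)=\big(1+(-i\xi)^\alpha+(i\xi)^\beta\big)^{-1},
\]
and the sector condition holds. The potential density $u_+$ of the killed $\alpha$-stable subordinator vanishes on $(-\infty,0)$, is continuous on $(0,\infty)$, and is asymptotic to $x^{\alpha-1}/\Gamma(\alpha)$ as $x\downarrow0$. Since $\hat u-\hat u_+=O(|\xi|^{\beta-2\alpha})$ is integrable, $u-u_+$ is essentially bounded. Also $u$ is positive and lower semicontinuous. So, almost everywhere on bounded sets,
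\[
u(x,y)\asymp1+(y-x)^{\alpha-1}1_{\{y>x\}}.
\]

Let $b=n(1-\alpha)$, and let $d\nu=x^{a-1}dx$ on $(0,1)$, where $1-\alpha<a\le1$. This measure has a bounded potential, so $\nu\in\RR$. Every cycle has a step that is not to the right. Hence, up to constants, $\Gamma_k(\nu)$ is at most
\[
\int\prod_{j=1}^{k-1}|x_{j+1}-x_j|^{-b}\,d\nu^k,
\]
and at least the same integral over $x_1<\dots<x_k$. Both are finite exactly when $b<1$ and $ka>(k-1)b$. For necessity, restrict all the variables to $[2^{-i-1},2^{-i}]$ and sum over $i$. For sufficiency, iterate the bound
\[
\int_0^1|x-y|^{-b}y^{a-1-e}\,dy\le Cx^{-e'},\qquad0\le e<a,\quad e'>(e+b-a)^+.
\]

By Theorem \ref{T1}, for even $p$ the variables $L_n(g\nu)$ exist and all lie in $L^p(\mu)$ if and only if
\[
n(1-\alpha)<1\qquad\text{and}\qquad a>\Big(1-\frac1p\Big)\,n(1-\alpha).
\]
For Lebesgue measure, $a=1$, this is $\alpha>1-\frac1n$ for every $p$. For $a<1$ the threshold increases strictly with $p$. So without symmetry the second moment does not control the higher ones.
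\end{example}

\begin{thebibliography}{99}

\bibitem{Chang} Y. Chang, Multi-occupation field generates the Borel-sigma-field of loops, arXiv:1309.1558.

\bibitem{D1} E. B. Dynkin, Polynomials of the occupation field and related random fields, {\em J. Funct. Anal.} 58 (1984), 20--52.

\bibitem{D2} E. B. Dynkin, Regularized self-intersection local times of planar Brownian motion, {\em Ann. Probab.} 16 (1988), 58--74.

\bibitem{Finner} H. Finner, A generalization of H\"older's inequality and some probability inequalities, {\em Ann. Probab.} 20 (1992), 1893--1901.

\bibitem{FPY} P. Fitzsimmons, J. Pitman and M. Yor, Markovian bridges: construction, Palm interpretation, and splicing, {\em Seminar on Stochastic Processes, 1992}, Birkh\"auser, Boston (1993), 101--134.

\bibitem{LG} J.-F. Le Gall, Sur le temps local d'intersection du mouvement brownien plan et la m\'ethode de renormalisation de Varadhan, {\em S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer (1985), 314--331.

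\bibitem{LJ} Y. Le Jan, {\em Markov Paths, Loops and Fields}, Lecture Notes in Math. 2026, Springer (2011).

\bibitem{LMR1} Y. Le Jan, M. B. Marcus and J. Rosen, Permanental fields, loop soups and continuous additive functionals, {\em Ann. Probab.} 43 (2015), 44--84.

\bibitem{LMR} Y. Le Jan, M. B. Marcus and J. Rosen, Intersection local times, loop soups and permanental Wick powers, arXiv:1308.2701.

\bibitem{MR} M. B. Marcus and J. Rosen, Renormalized self-intersection local times and Wick power chaos processes, {\em Mem. Amer. Math. Soc.} 142 (1999), no. 675.

\bibitem{Rosen} J. Rosen, Intersection local times for interlacements, arXiv:1308.3469.

\bibitem{Sharpe} M. Sharpe, {\em General Theory of Markov Processes}, Academic Press (1988).

\end{thebibliography}
\end{document}
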